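\documentclass{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\smallskip\noindent {\bf Proof: }}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ch}{\operatorname{ch}}
\begin{document}
\title[Tensor products with three or more factors]
{Inclusions of tensor products with three or more factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Chari, Fourier and Sagaki defined a
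preorder on $k$-tuples of dominant weights with a given sum, and conjectured
that the corresponding tensor products increase along it. We show that, for
each $k\geq 3$, the conjecture is true if and only if $\g$ has rank one. We
also show that, for each $k\geq 3$, the moment polytopes of the tensor products
increase along the preorder if and only if $\g$ has rank at most two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, and let $V(\lambda)$ be the simple
$\g$-module of dominant highest weight $\lambda$. For a $k$-tuple
$\bl=(\lambda_1,\ldots,\lambda_k)$ of dominant weights, put
$V(\bl)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)$. Given two $k$-tuples
$\bl$ and $\bmu$ with the same sum, write $\bl\preceq\bmu$ if, for every
positive coroot $h$, the sequence $(\lambda_s(h))_s$ majorizes the sequence
$(\mu_s(h))_s$. Thus $\bmu$ is the more evenly distributed of the two in every
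root direction. This preorder was introduced by Chari, Fourier and
Sagaki~\cite{cfs}, who proposed the following.

\begin{conjecture}\label{conjecture}
If $\bl\preceq\bmu$, then $V(\bl)$ is isomorphic to a submodule of $V(\bmu)$.
\end{conjecture}

They showed that $\bl\preceq\bmu$ always implies
$\dim V(\bl)\leq\dim V(\bmu)$. They also proved the conjecture for all $k$ when
the common sum is a multiple of a minuscule weight, which covers
$\mathfrak{sl}_2$, and for $k=2$ when $\g=\mathfrak{sl}_3$. For $k=2$ in type
$A$ the statement had been conjectured by Lam, Postnikov and Pylyavskyy, who
proved special cases in~\cite{lpp}. In that setting, Dobrovolska and
Pylyavskyy~\cite{dp} showed that every simple constituent of $V(\bl)$ occurs in
$V(\bmu)$, and Speyer~\cite{speyer} has recently obtained the full inclusion.

The result of~\cite{dp} suggests a weak form of the conjecture, in which one
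ignores multiplicities and allows the weights to be dilated.

\begin{question}\label{question}
Suppose that $\bl\preceq\bmu$ and that $V(\nu)$ occurs in $V(\bl)$. Does
$V(N\nu)$ occur in $V(N\bmu)$ for some $N\geq 1$?
\end{question}

We settle both problems for every $\g$ and every $k\geq 3$.
Conjecture~\ref{conjecture} fails as soon as $\g$ has rank at least two
(Theorem~\ref{main}). It cannot be repaired by asking for a strict inequality,
by taking the weights far from the walls, or by tensoring both sides with a
common module. The answer to Question~\ref{question} is yes in rank at most
two, and no in rank at least three (Theorem~\ref{main2}).

Both negative results come from one family of pairs of triples, built from two
dominant weights. It is obtained by stretching a hexagon familiar in discrete
tomography, until the required inequalities hold for all coroots. To compare
multiplicities, we compute the leading term of a difference of characters. This
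term depends on how the values of two adjacent simple coroots are matched
within a tuple, and the preorder does not control its sign. To exclude a
constituent altogether, we use an eigenvalue estimate in rank three. The
positive result in rank two rests on the description of the eigencone due to
Kapovich, Leeb and Millson~\cite{klm1} and to Berenstein and
Kapovich~\cite{bk}.

Our counterexamples need three factors, and we do not settle any new case of
Conjecture~\ref{conjecture} with $k=2$.

\section{Background and notation}
Let $I$ be the set of nodes of the Dynkin diagram of $\g$. For $i\in I$, let
$\alpha_i$, $h_i$, $\varpi_i$ and $s_i$ be the simple root, simple coroot,
fundamental weight and simple reflection. Let $R^+$ be the set of positive
roots and $h_{\alpha}$ the coroot of $\alpha\in R^+$. We write $P$ for the
weight lattice, $P^+$ for the set of dominant weights, $\rho$ for
$\sum_i\varpi_i$ and $Q^+$ for $\sum_i\mathbb{Z}_{\geq 0}\alpha_i$. Let $W$ be
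the Weyl group and $w_0$ its longest element. The multiplicity of $V(\nu)$ in a
finite-dimensional module $V$ is denoted by $[V:\nu]$.

For $\bl\in(P^+)^k$, put $|\bl|=\lambda_1+\cdots+\lambda_k$. For
$\alpha\in R^+$ and $0\leq\ell\leq k$, let $r_{\alpha,\ell}(\bl)$ be the sum of
the $\ell$ smallest terms of the sequence
$\lambda_1(h_{\alpha}),\ldots,\lambda_k(h_{\alpha})$.

\begin{definition} (Chari, Fourier, Sagaki)
We write $\bl\preceq\bmu$ if $|\bl|=|\bmu|$ and
$r_{\alpha,\ell}(\bl)\leq r_{\alpha,\ell}(\bmu)$ for all $\alpha\in R^+$ and
$1\leq\ell\leq k$. We write $\bl\prec\bmu$ if, in addition, one of these
inequalities is strict.
\end{definition}

If $\bl\preceq\bmu$, then the sum of the $\ell$ largest of the
$\mu_s(h_{\alpha})$ is at most the sum of the $\ell$ largest of the
$\lambda_s(h_{\alpha})$. In this situation, $\bl\prec\bmu$ if and only if the
multisets $\{\lambda_s(h_{\alpha})\}_s$ and $\{\mu_s(h_{\alpha})\}_s$ differ for
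some $\alpha$. For $\kappa\in P^+$ and $N\geq 1$, we write $\kappa+N\bl$ for the
tuple $(\kappa+N\lambda_s)_s$.

\begin{lemma}\label{order}
Let $\bl,\bmu\in(P^+)^k$, with $|\bl|=|\bmu|$. \\
(i) If $k=3$, then $\bl\preceq\bmu$ if and only if, for all $\alpha\in R^+$,
each $\mu_t(h_{\alpha})$ lies between $\min_s\lambda_s(h_{\alpha})$ and
$\max_s\lambda_s(h_{\alpha})$. \\
(ii) If $\bl\prec\bmu$, then $\kappa+N\bl\prec\kappa+N\bmu$. \\
(iii) If $\bl\prec\bmu$ and $\tau\in P^+$, then
$(\bl,\tau)\prec(\bmu,\tau)$.
\end{lemma}

\proof
For $k=3$, the number $r_{\alpha,1}$ is the minimum, and $r_{\alpha,2}$ is the
total less the maximum. This gives (i), and (ii) is immediate. For (iii), we
have
$$r_{\alpha,\ell}(\bl,\tau)=\min\{r_{\alpha,\ell}(\bl),\;
r_{\alpha,\ell-1}(\bl)+\tau(h_{\alpha})\},\qquad 1\leq\ell\leq k,$$
so $(\bl,\tau)\preceq(\bmu,\tau)$. Two different multisets remain different
when the same number is added to each as a new element.~$\Box$
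\par\smallskip

For $J\subseteq I$, let $\g_J$ be the semisimple subalgebra with simple roots
$\alpha_j$, $j\in J$. We denote the restriction of a weight to $\g_J$ by a bar,
and the corresponding $\g_J$-modules by $V_J(\cdot)$. We need three standard
facts.

\begin{proposition}\label{standard}
(i) If $[V(\bl):\nu]\neq 0$ and $[V(\bl'):\nu']\neq 0$, then
$[V(\bl+\bl'):\nu+\nu']\neq 0$. \\
(ii) If $\lambda,\mu\in P^+$, $w\in W$ and $\lambda+w\mu\in P^+$, then
$V(\lambda+w\mu)$ occurs in $V(\lambda)\otimes V(\mu)$. \\
(iii) Let $\nu=|\bl|-\beta$, where
$\beta\in\sum_{j\in J}\mathbb{Z}_{\geq 0}\alpha_j$, and suppose that
$\overline{\nu}$ is dominant. Then $\nu$ is dominant, and
$[V(\bl):\nu]=[V_J(\overline{\bl}):\overline{\nu}]$.
\end{proposition}

\proof
Part (i) follows from the Borel--Weil theorem, by multiplying invariant sections
on a product of flag varieties. Part (ii) is a special case of the theorem on
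PRV components; see~\cite{kumar1} for both. In (iii), dominance holds because
$\beta(h_i)\leq 0$ for $i\notin J$. The weight space $V(\bl)_{\nu}$ lies in the
tensor product of the $\g_J$-submodules generated by the highest weight vectors
of the factors. It is killed by the raising operators $e_i$, $i\notin J$. So the
two spaces of highest weight vectors coincide.~$\Box$
\par\smallskip

Let $K$ be the compact simply connected group corresponding to $\g$, and let $C$
be the closed dominant chamber in $P\otimes\mathbb{R}$. Each $\lambda\in C$
determines a coadjoint orbit $\mathcal{O}(\lambda)$ of $K$. The moment polytope
of $\bl$ is
$$\Pi(\bl)=\{\nu\in C\,:\,\mathcal{O}(\nu)\subseteq
\mathcal{O}(\lambda_1)+\cdots+\mathcal{O}(\lambda_k)\}.$$

\begin{proposition}\label{moment}
Let $\bl\in(P^+)^k$ and $\nu\in P^+$. Then $\nu\in\Pi(\bl)$ if and only if
$[V(N\bl):N\nu]\neq 0$ for some $N\geq 1$.
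\end{proposition}

\proof
This is the usual comparison between symplectic reduction and geometric
invariant theory; see~\cite{kumar2}.~$\Box$
\par\smallskip

In rank two, the ``weak stability inequalities'' of Kapovich, Leeb and Millson
are sufficient, for any number of orbits. The following result is used only in
Proposition~\ref{ranktwo}.

\begin{theorem}\label{weak} (Kapovich, Leeb, Millson; Berenstein, Kapovich)
Suppose that $\g$ has rank two, and let $\tau_0,\ldots,\tau_k\in C$, where
$k\geq 2$. Then $0\in\mathcal{O}(\tau_0)+\cdots+\mathcal{O}(\tau_k)$ if and only
if
$$\tau_r(\eta)+\tau_s(w_0\eta)+\sum_{t\neq r,s}\tau_t(\omega)\geq 0$$
for both fundamental coweights $\omega$, all $\eta\in W\omega$ and all
$r\neq s$.
\end{theorem}

\proof
See~\cite{bk}, where the result is stated for side lengths of polygons in
Euclidean buildings. By~\cite{klm1},~\cite{klm2}, the same cone describes sums
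of coadjoint orbits.~$\Box$

\section{A family of comparable triples}
In this section we construct the triples used in both counterexamples.

\begin{definition}\label{triples}
Let $\xi,\zeta\in P^+$ be nonzero, and let $M\geq 1$ be an integer. Set
\begin{eqnarray*}
\bl_M(\xi,\zeta) & = & \bigl(\xi,\ (M+1)\xi+M\zeta,\ (M+1)\zeta\bigr), \\
\bmu_M(\xi,\zeta) & = & \bigl((M+1)\xi,\ M\zeta,\ \xi+(M+1)\zeta\bigr).
\end{eqnarray*}
We call $M$ admissible if $M\geq 2$, and $M\geq\xi(h_{\alpha})$ and
$M\geq\zeta(h_{\alpha})$ for all $\alpha\in R^+$.
\end{definition}

If $\xi$ and $\zeta$ are fundamental weights, then $M=6$ is admissible in every
type.

\begin{lemma}\label{comparable}
If $M$ is admissible, then $\bl_M(\xi,\zeta)\prec\bmu_M(\xi,\zeta)$.
\end{lemma}

\proof
Both triples have sum $(M+2)\xi+(2M+1)\zeta$. Fix $\alpha\in R^+$, and put
$p=\xi(h_{\alpha})$ and $q=\zeta(h_{\alpha})$. The values of the two triples on
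$h_{\alpha}$ are
$$\bigl(p,\ (M+1)p+Mq,\ (M+1)q\bigr)\quad\mbox{and}\quad
\bigl((M+1)p,\ Mq,\ p+(M+1)q\bigr).$$
If $p=0$ or $q=0$, these agree up to order. Otherwise $1\leq p,q\leq M$, so that
\begin{equation}\label{slopes}
p\leq Mq\qquad\mbox{and}\qquad q\leq Mp.
\end{equation}
By the first inequality, every term of the second sequence is at least $p$. By
the second, every such term is at most $(M+1)p+Mq$. Lemma~\ref{order}(i) now
gives $\bl_M(\xi,\zeta)\preceq\bmu_M(\xi,\zeta)$.

For the highest coroot, $p$ and $q$ are both positive. As $M\geq 2$, one of the
inequalities~(\ref{slopes}) is then strict. So either $p$ or $(M+1)p+Mq$ is
missing from the second sequence, and the two multisets differ.~$\Box$

\begin{remark} \rm
Take $\g=\mathfrak{sl}_3$, $\{\xi,\zeta\}=\{\varpi_1,\varpi_2\}$ and $M=1$. The
two triples are then the two sets of alternate vertices of a lattice hexagon,
and they have the same multiset of values on each coroot. This is the standard
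example of two sets with the same X-rays in three directions; see~\cite{gg}. By
Rajan's theorem on unique factorization of tensor products~\cite{rajan}, the two
modules are not isomorphic, although they have the same dimension. Taking $M$
larger makes the comparison strict, and accommodates the additional coroots in
other types.
\end{remark}

\begin{remark} \rm
The proof of Lemma~\ref{comparable} applies to any finite set of nonnegative
integral combinations of simple coroots, once $M$ is large enough. So our
counterexamples persist if the preorder is strengthened by finitely many further
majorization conditions of this kind.
\end{remark}

\section{Multiplicities}
Throughout this section, $\g$ has rank at least two, and $i$ and $j$ are
adjacent nodes. Order $I$ so that its last two elements are $j$ and then $i$. We
order $P$ lexicographically, using coordinates in the basis of simple roots.
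This total order is invariant under translation, and positive roots are
positive.

The leading term of a nonzero element of $\mathbb{Z}[P]$ is its term
$m\,e^{\nu}$ with $\nu$ largest. The leading term of a product is the product of
the leading terms, and the leading term of $\ch V(\lambda)$ is $e^{\lambda}$.
Consequently, if $\ch V-\ch V'$ has leading term $m\,e^{\nu}$, then $\nu$ is
dominant and
\begin{equation}\label{leadingmult}
[V:\nu]-[V':\nu]=m.
\end{equation}

Put $x_l=e^{-\alpha_l}$ for $l\in I$, and write $x=x_i$, $y=x_j$ and
$c=-\alpha_j(h_i)\geq 1$. Weyl's character formula reads
$$e^{-\lambda}\ch V(\lambda)=\frac{n_{\lambda}}{n_0},\qquad\mbox{where}\qquad
n_{\lambda}=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\lambda+\rho)-(\lambda+\rho)}.$$
We regard it as an identity in $\mathbb{Z}[[x_l:l\in I]]$, in which $n_0$ is a
unit with constant term $1$. For $b\geq 0$, let $\mathfrak{a}_b$ be the ideal
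generated by $y^{b+2}$ and the $x_l$ with $l\neq i,j$.

\begin{lemma}\label{numerator}
Let $\lambda\in P^+$, and put $A=\lambda(h_i)+1$ and $B=b+1$. Then, modulo
$\mathfrak{a}_b$: \\
(i) $n_{\lambda}\equiv 1-x^A$ if $\lambda(h_j)>b$, \\
(ii) $n_{\lambda}\equiv 1-x^A-y^B(1-x^{A+cB})$ if $\lambda(h_j)=b$.
\end{lemma}

\proof
Let $m_w$ be the monomial $e^{w(\lambda+\rho)-(\lambda+\rho)}$. If $u\leq w$ in
the Bruhat order, then $u(\lambda+\rho)-w(\lambda+\rho)\in Q^+$, so $m_u$
divides $m_w$. Now $m_{s_l}=x_l^{\lambda(h_l)+1}$ for all $l$. Hence
$m_w\in\mathfrak{a}_b$ unless $w$ lies in the dihedral group generated by $s_i$
and $s_j$.

In case (i), we also have $m_{s_j}\in\mathfrak{a}_b$, so only $w=1$ and $w=s_i$
contribute. In case (ii), put $c'=-\alpha_i(h_j)\geq 1$. Then
$$m_{s_i}=x^A,\quad m_{s_j}=y^B,\quad m_{s_is_j}=x^{A+cB}y^B,\quad
m_{s_js_i}=x^Ay^{B+c'A}\in\mathfrak{a}_b.$$
Every element of the dihedral group other than $1$, $s_i$, $s_j$ and $s_is_j$ is
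at least $s_js_i$ in the Bruhat order. This gives (ii).~$\Box$

\begin{proposition}\label{leading}
Let $\bl,\bmu\in(P^+)^k$ have the same sum $\pi$. Suppose that: \\
(a) the multisets $\{\lambda_s(h_i)\}_s$ and $\{\mu_s(h_i)\}_s$ are equal, \\
(b) there are indices $r$, $t$ and an integer $b$ such that
$\lambda_r(h_j)=\mu_t(h_j)=b$, while $\lambda_s(h_j)>b$ for $s\neq r$ and
$\mu_s(h_j)>b$ for $s\neq t$, \\
(c) $\mu_t(h_i)<\lambda_r(h_i)$. \\
Then the leading term of $\ch V(\bl)-\ch V(\bmu)$ is $e^{\nu}$, where
$$\nu=\pi-(\mu_t(h_i)+1)\alpha_i-(b+1)\alpha_j.$$
\end{proposition}

\proof
Put $A=\lambda_r(h_i)+1$, $A'=\mu_t(h_i)+1$ and $B=b+1$. By (c), we have $A'<A$.
Remove one copy of $A-1$ and one copy of $A'-1$ from the multiset in (a), and
let $F(x)$ be the product of $1-x^{a+1}$ over the remaining elements $a$. By (b)
and Lemma~\ref{numerator}, we have, modulo $\mathfrak{a}_b$,
\begin{eqnarray*}
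\prod_s n_{\lambda_s} & \equiv &
F(x)\,(1-x^{A'})\,\bigl(1-x^A-y^B(1-x^{A+cB})\bigr), \\
\prod_s n_{\mu_s} & \equiv &
F(x)\,(1-x^{A})\,\bigl(1-x^{A'}-y^B(1-x^{A'+cB})\bigr).
\end{eqnarray*}
The terms without $y$ are equal, and
$$(1-x^A)(1-x^{A'+cB})-(1-x^{A'})(1-x^{A+cB})=(x^{A'}-x^A)(1-x^{cB}).$$
Subtracting and dividing by $n_0^k$, we obtain
$$e^{-\pi}\bigl(\ch V(\bl)-\ch V(\bmu)\bigr)\equiv
x^{A'}y^B\,(1-x^{A-A'})(1-x^{cB})\,F(x)\,n_0^{-k}\pmod{\mathfrak{a}_b}.$$
Consider the monomials on the left-hand side which involve only $x$ and $y$.
None has degree less than $B$ in $y$. Among those of degree $B$ in $y$, the one
of least degree in $x$ is $x^{A'}y^B$, and it has coefficient $1$. By our choice
of order on $I$, this is the leading term.~$\Box$
\par\smallskip

This is enough to decide Conjecture~\ref{conjecture} for $k\geq 3$.

\begin{theorem}\label{main}
Suppose that $\g$ has rank at least two, and let $i$, $j$ be adjacent nodes. Let
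$M$ be admissible for $(\varpi_j,\varpi_i)$, let $\kappa\in P^+$ and let
$N\geq 1$. Put
$$\bl=\kappa+N\bl_M(\varpi_j,\varpi_i),\qquad
\bmu=\kappa+N\bmu_M(\varpi_j,\varpi_i).$$
Then $\bl\prec\bmu$, and: \\
(i) $[V(\bl):\nu]=[V(\bmu):\nu]+1$ for the dominant weight
$$\nu=|\bl|-(\kappa(h_i)+NM+1)\alpha_i-(\kappa(h_j)+1)\alpha_j,$$
(ii) there is no nonzero finite-dimensional module $Z$ such that
$V(\bl)\otimes Z$ embeds in $V(\bmu)\otimes Z$. \\
Consequently, for any simple $\g$ and any $k\geq 3$,
Conjecture~\ref{conjecture} holds for $k$-tuples if and only if
$\g=\mathfrak{sl}_2$.
\end{theorem}

\proof
We have $\bl\prec\bmu$ by Lemma~\ref{comparable} and Lemma~\ref{order}(ii). On
$h_i$, both $\bl_M(\varpi_j,\varpi_i)$ and $\bmu_M(\varpi_j,\varpi_i)$ take the
values $(0,M,M+1)$. On $h_j$, they take the values $(1,M+1,0)$ and $(M+1,0,1)$
respectively. So Proposition~\ref{leading} applies to $\bl$ and $\bmu$, with
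$r=3$, $t=2$ and $b=\kappa(h_j)$. It shows that $\ch V(\bl)-\ch V(\bmu)$ has
leading term $e^{\nu}$, and (i) follows from~(\ref{leadingmult}).

If $\ch Z$ has leading term $m\,e^{\tau}$, then $m>0$, and
$(\ch V(\bl)-\ch V(\bmu))\ch Z$ has leading term $m\,e^{\nu+\tau}$.
By~(\ref{leadingmult}), $V(\nu+\tau)$ occurs more often in $V(\bl)\otimes Z$
than in $V(\bmu)\otimes Z$. This proves (ii).

Now append the same $k-3$ arbitrary dominant weights to $\bl$ and to $\bmu$. By
Lemma~\ref{order}(iii) and (ii) above, the resulting $k$-tuples contradict the
conjecture. Finally, the conjecture holds for $\mathfrak{sl}_2$ by~\cite{cfs},
since every dominant weight is then a multiple of a minuscule weight.~$\Box$

\begin{example} \rm
Let $\g=\mathfrak{sl}_3$, and write $(a,b)$ for $a\varpi_1+b\varpi_2$. Taking
$i=1$, $j=2$, $M=2$, $\kappa=0$ and $N=1$ gives
$$\bl=((0,1),(2,3),(3,0)),\qquad\bmu=((0,3),(2,0),(3,1)).$$
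The multisets of values agree on $h_1$ and on $h_2$. On $h_1+h_2$ they are
$\{1,3,5\}$ and $\{2,3,4\}$, so $\bl\prec\bmu$. However, $V(0,5)$ occurs twice
in $V(\bl)$ and only once in $V(\bmu)$.
\end{example}

\section{Constituents and moment polytopes}
We turn to Question~\ref{question}. By Proposition~\ref{moment}, it asks whether
the highest weight of each constituent of $V(\bl)$ lies in $\Pi(\bmu)$. We begin
with rank two.

\begin{proposition}\label{ranktwo}
Suppose that $\g$ has rank two and that $k\geq 2$. If $\bl\preceq\bmu$, then
$\Pi(\bl)\subseteq\Pi(\bmu)$.
\end{proposition}

\proof
Put $\pi=|\bl|=|\bmu|$. We apply Theorem~\ref{weak} with $\tau_0=-w_0\nu$ and
$\tau_s=\lambda_s$ for $s\geq 1$, separating the inequalities according to
whether $0\in\{r,s\}$. Thus $\nu\in C$ lies in $\Pi(\bl)$ if and only if, for
both fundamental coweights $\omega$ and all $\eta\in W\omega$,
\begin{eqnarray}
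\nu(\eta) & \leq & \pi(\omega)-\max_r\lambda_r(\gamma), \label{first} \\
\nu(w_0\omega) & \leq & \pi(\omega)-
\max_{r\neq s}\bigl(\lambda_r(\gamma)+\lambda_s(\gamma')\bigr), \label{second}
\end{eqnarray}
where $\gamma=\omega-\eta$ and $\gamma'=\omega-w_0\eta$. Let $\nu\in\Pi(\bl)$.
We check the same inequalities for $\bmu$.

The group $W$ is dihedral, and the stabilizer of $\omega$ contains a reflection.
So each of its cosets contains a reflection, and $\eta=s_{\alpha}\omega$ for
some $\alpha\in R^+$. Hence $\gamma=\alpha(\omega)h_{\alpha}$ is a nonnegative
multiple of a positive coroot, and so is $\gamma'$. It follows that
\begin{equation}\label{maxima}
\max_r\mu_r(\gamma)\leq\max_r\lambda_r(\gamma),\qquad
\max_s\mu_s(\gamma')\leq\max_s\lambda_s(\gamma').
\end{equation}
This gives~(\ref{first}) for $\bmu$.

In types $B_2$ and $G_2$ we have $w_0=-1$, so
$\gamma+\gamma'=\omega-w_0\omega$. Inequality~(\ref{first}) for the element
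$w_0\omega$ then shows that~(\ref{second}) remains true for $\bl$ when $r=s$ is
allowed. Therefore
$$\nu(w_0\omega)\leq\pi(\omega)-\max_r\lambda_r(\gamma)
-\max_s\lambda_s(\gamma'),$$
and~(\ref{second}) for $\bmu$ follows from~(\ref{maxima}).

In type $A_2$, the orbit $W\omega$ has three elements. If $\eta=\omega$ or
$\eta=w_0\omega$, then~(\ref{second}) is inequality~(\ref{first}) for the
element $w_0\omega$. The third element is fixed by $w_0$, so $\gamma=\gamma'$.
The maximum in~(\ref{second}) is then the sum of the two largest of the
$\lambda_s(\gamma)$, which does not increase on passing to $\bmu$.~$\Box$
\par\smallskip

In rank three we use the usual coordinates on weights. In type $A_3$, a weight
is a vector in $\mathbb{Z}^4$ modulo $(1,1,1,1)$, and we set
$$\xi=(1,0,0,0),\qquad\zeta=(1,1,0,0),\qquad\nu_0=0.$$
In types $B_3$ and $C_3$, we set
$$\xi=(1,0,0),\qquad\zeta=(1,1,1),\qquad\nu_0=\xi.$$
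In each case, $V(\xi)$ is the defining representation and $V(M\zeta)$ is
self-dual for all $M$.

\begin{lemma}\label{rankthree}
Let $\g$ have rank three, let $M\geq 1$ and put $\nu=\nu_0+M\xi$. Then: \\
(i) $V(\nu)$ occurs in $V(\bl_M(\xi,\zeta))$, \\
(ii) $\nu\notin\Pi(\bmu_M(\xi,\zeta))$.
\end{lemma}

\proof
Consider the sequence of dominant weights
$$(1,1,0,0),\ (1,1,1,0),\ (1,1,1,1)\qquad\mbox{or}\qquad
(1,1,1),\ (1,1,0),\ (1,0,0),$$
according to the type. It leads from $\zeta$ to $\nu_0$, and consecutive terms
differ by an element of $W\xi$. By Proposition~\ref{standard}(ii), $V(\nu_0)$
occurs in $V(\xi)\otimes V(\xi)\otimes V(\zeta)$. The trivial module occurs in
$V(M\zeta)\otimes V(M\zeta)$. Since
$$\bl_M(\xi,\zeta)=(\xi,\xi,\zeta)+(0,M\zeta,M\zeta)+(0,M\xi,0),$$
part (i) follows from Proposition~\ref{standard}(i).

For (ii), we use the defining representation and its trace form to view
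coadjoint orbits as sets of Hermitian matrices. Suppose that
$\nu\in\Pi(\bmu_M(\xi,\zeta))$. Then $X=Y_1+Y_2+Y_3$ for some matrices
$$X\in\mathcal{O}(\nu),\quad Y_1\in\mathcal{O}((M+1)\xi),\quad
Y_2\in\mathcal{O}(M\zeta),\quad Y_3\in\mathcal{O}(\xi+(M+1)\zeta).$$
We reach a contradiction by the subspace argument behind Weyl's eigenvalue
inequalities.

In type $A_3$, after adding scalar matrices, we may assume that $Y_1$, $Y_2$ and
$Y_3$ have spectra
$$(M+1,0,0,0),\qquad(M,M,0,0),\qquad(M+2,M+1,0,0).$$
Then $X$ has trace $5M+4$ and spectrum of the form $(M+t,t,t,t)$, so its
smallest eigenvalue is $t=M+1$. The kernels of $Y_1$ and $Y_3$ have dimensions
$3$ and $2$ in $\mathbb{C}^4$, so they contain a common unit vector $v$. This
gives
$$M+1\leq\langle Xv,v\rangle=\langle Y_2v,v\rangle\leq M,$$
which is absurd.

In types $B_3$ and $C_3$, a matrix in $\mathcal{O}(a_1,a_2,a_3)$ has eigenvalues
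$\pm a_1$, $\pm a_2$, $\pm a_3$, together with $0$ in type $B_3$. So the
Hermitian form of $Y_3$ is at least $M+1$ on the unit vectors of a
three-dimensional subspace. The matrix $X$ has exactly one positive eigenvalue,
so its form is nonpositive on a hyperplane. The matrix $Y_1$ has exactly one
negative eigenvalue, so its form is nonnegative on a hyperplane. These three
subspaces contain a common unit vector $v$. As
$\langle Y_2v,v\rangle\geq -M$, we obtain
$$0\geq\langle Xv,v\rangle\geq 0-M+(M+1)=1,$$
which is again absurd.~$\Box$

\begin{theorem}\label{main2}
Let $k\geq 3$. \\
(i) If $\g$ has rank at most two, then $\bl\preceq\bmu$ implies
$\Pi(\bl)\subseteq\Pi(\bmu)$ for all $\bl,\bmu\in(P^+)^k$. \\
(ii) If $\g$ has rank at least three, then there are $\bl\prec\bmu$ in $(P^+)^k$
and $\nu\in P^+$ such that $V(\nu)$ occurs in $V(\bl)$, while $V(N\nu)$ does not
occur in $V(N\bmu)$ for any $N\geq 1$. \\
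Thus the answer to Question~\ref{question} for $k$-tuples is yes if and only if
$\g$ has rank at most two.
\end{theorem}

\proof
In rank two, (i) is Proposition~\ref{ranktwo}. In rank one, identify $C$ with
$\mathbb{R}_{\geq 0}$. The orbits are spheres in $\mathbb{R}^3$, so $\Pi(\bl)$
is the interval from $\max\{0,\,2\max_s\lambda_s-|\bl|\}$ to $|\bl|$, and (i) is
clear.

For (ii), choose a connected subdiagram $J$ with three nodes. Then $\g_J$ is of
type $A_3$, $B_3$ or $C_3$. Extend the weights $\xi$ and $\zeta$ of $\g_J$ to
dominant weights of $\g$, by making them vanish on $h_l$ for $l\notin J$. Choose
$M$ admissible for these weights of $\g$, and put $\bl=\bl_M(\xi,\zeta)$ and
$\bmu=\bmu_M(\xi,\zeta)$. By Lemma~\ref{comparable}, $\bl\prec\bmu$.

Let $\nu_J$ be the dominant weight of $\g_J$ given by Lemma~\ref{rankthree}. It
is the highest weight of a constituent of $V_J(\overline{\bl})$. So there is
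$\beta\in\sum_{j\in J}\mathbb{Z}_{\geq 0}\alpha_j$ such that $\nu=|\bl|-\beta$
restricts to $\nu_J$. By Proposition~\ref{standard}(iii), $\nu$ is dominant and
$[V(\bl):\nu]\neq 0$. Since $N\nu=|N\bmu|-N\beta$, the same proposition gives
$$[V(N\bmu):N\nu]=[V_J(N\overline{\bmu}):N\nu_J]$$
for all $N\geq 1$. The right-hand side is zero by Lemma~\ref{rankthree}(ii) and
Proposition~\ref{moment}. This proves (ii) for $k=3$. For larger $k$, append
zero weights and use Lemma~\ref{order}(iii). The last assertion follows from
(i), (ii) and Proposition~\ref{moment}.~$\Box$
\par\smallskip

In type $A$ the dilation can be removed. This determines exactly when the
theorem of Dobrovolska and Pylyavskyy extends to more than two factors.

\begin{corollary}
Let $\g=\mathfrak{sl}_n$ and $k\geq 3$. The following are equivalent: \\
(i) whenever $\bl\preceq\bmu$ in $(P^+)^k$, every simple constituent of $V(\bl)$
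occurs in $V(\bmu)$, \\
(ii) $n\leq 3$.
\end{corollary}

\proof
For $n\geq 4$, (i) fails by Theorem~\ref{main2}(ii). Let $n\leq 3$, and suppose
that $V(\nu)$ occurs in $V(\bl)$. Then $|\bmu|-\nu$ lies in the root lattice,
and $V(N\nu)$ occurs in $V(N\bmu)$ for some $N\geq 1$ by Theorem~\ref{main2}.
The saturation theorem for $\mathfrak{sl}_n$ states that these two conditions
imply that $V(\nu)$ occurs in $V(\bmu)$; see~\cite{kt}, and~\cite{belkale} for
any number of factors.~$\Box$

\end{document}
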